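\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{\indent Theorem}[section]
\newtheorem{lemma}{\indent Lemma}[section]
\newtheorem{remark}{\indent Remark}[section]
\newtheorem{corollary}{\indent Corollary}[section]

\newcommand{\bu}{\boldsymbol u}
\newcommand{\K}{\mathcal K}

\begin{document}

\title{\LARGE A short proof of the optimal decay rates for the
under-damped compressible Euler equations in $\mathbb R^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider small perturbations of a constant state for the compressible
Euler equations in $\mathbb R^n$, $n\ge2$, with friction coefficient
$\mu(1+t)^{-\lambda}$, where $\mu>0$ and $0\le\lambda<1$.
Ji and Mei proved that $\|\partial_x^\alpha(\rho-1)\|_{L^2}$ decays at the
optimal rate $(1+t)^{-\frac{1+\lambda}{2}(\frac n2+|\alpha|)}$, and that the
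velocity gains a further factor $(1+t)^{-\frac{1-\lambda}{2}}$.
We give a short proof of their $L^2$ and $L^q$ theorems, including optimality.
It rests on a uniform bound for the Fourier transform of the solution and one
time-weighted energy inequality for the derivatives of highest order.
No Green matrix, diagonalization or Littlewood--Paley decomposition is needed.
The argument requires less regularity of the data, reaches the highest
derivatives of the density, and shows that the rates are attained whenever the
initial perturbation has nonzero mass.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The model and its background}

We study the Cauchy problem
\begin{equation}\label{eq-Euler}
\begin{cases}
\partial_t\rho+\nabla\cdot(\rho\bu)=0,\\
\partial_t(\rho\bu)+\nabla\cdot(\rho\bu\otimes\bu)+\nabla p(\rho)=-b(t)\rho\bu,\\
(\rho,\bu)|_{t=0}=(\rho_0,\bu_0),
\end{cases}
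\qquad b(t):=\frac{\mu}{(1+t)^\lambda},
\end{equation}
for the density $\rho$ and velocity $\bu$ of a gas in $\mathbb R^n$, near the
state $(1,\boldsymbol 0)$. The pressure is $p(\rho)=\rho^\gamma/\gamma$, and
throughout the paper $n\ge2$, $\gamma>1$, $\mu>0$ and $\lambda\in[0,1)$.

When $\lambda=0$, small solutions behave like solutions of a diffusion equation.
This was found by Hsiao and Liu \cite{HL} in one dimension. Global existence and
decay in several dimensions were obtained by Wang and Yang \cite{WY} and by
Sideris, Thomases and Wang \cite{STW}. Later Tan and Wang \cite{TW} derived decay
rates from energy estimates and interpolation with negative norms, in the manner
of Guo and Wang \cite{GW}.

When $0<\lambda<1$, the friction fades as $t\to\infty$, and one speaks of
under-damping. The corresponding linear wave equation was analyzed by Wirth
\cite{Wirth}. For \eqref{eq-Euler} with compactly supported data, global solutions
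were constructed by Hou, Witt and Yin \cite{HWY} and Hou and Yin \cite{HY} for
$n=2,3$, and by Pan \cite{Pan} in every dimension. Pan also gave upper and lower
decay bounds, which do not match. The sharp rates are due to Ji and Mei \cite{JM}.
They extend Wirth's diagonalization, zone by zone in phase space, to an arbitrary
starting time $s$. They then estimate each entry of the Green matrix $G(t,s)$ and
combine Duhamel's formula with energy estimates of all orders.

More recently, Crin-Barat, Pan, Shou and Zhu \cite{CPSZ} treated
\eqref{eq-Euler} at critical regularity. Crin-Barat, Shou and Zhu \cite{CSZ}
obtained global existence, decay and a diffusion limit for general partially
dissipative systems with time-dependent friction, using Besov spaces with a moving
frequency threshold. Their Theorem~2 gives the rates in $\dot B^{s}_{2,1}$ for
$s\le\frac n2$, and the faster rate of the damped component for $s\le\frac n2-1$.
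It covers rougher data and more general systems than we do.

The purpose of this paper is to prove the nonlinear theorems of \cite{JM} directly,
from two energy inequalities and an elementary interpolation.

\subsection{Main results}

Put $\varpi=\frac{\gamma-1}{2}$ and $v=(\rho^\varpi-1)/\varpi$. For classical
solutions with $\rho>0$, problem \eqref{eq-Euler} is equivalent to the symmetric
system
\begin{equation}\label{eq-sym}
\begin{cases}
\partial_tv+\nabla\cdot\bu=Q_1:=-\bu\cdot\nabla v-\varpi v\nabla\cdot\bu,\\
\partial_t\bu+\nabla v+b(t)\bu=Q_2:=-(\bu\cdot\nabla)\bu-\varpi v\nabla v,\\
(v,\bu)|_{t=0}=(v_0,\bu_0).
\end{cases}
\end{equation}
We write $U=(v,\bu)$, $U_0=(v_0,\bu_0)$, $Q=(Q_1,Q_2)$ and $\sigma=\rho-1$.
The linearized system is \eqref{eq-sym} with $Q$ replaced by $0$.

{\bf Notations.}
The norm and inner product of $L^2(\mathbb R^n)$ are $\|\cdot\|$ and
$\langle\cdot,\cdot\rangle$. We set $\hat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$, and
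$\nabla^kf$ is the array of all $\partial_{i_1}\cdots\partial_{i_k}f$.
The exponent conjugate to $q$ is $q'$. We fix an integer $N\ge[\frac n2]+2$ and define
\[
R(t):=(1+t)^{\frac{1+\lambda}{2}},\qquad
d(k,q):=k+n\Big(1-\frac1q\Big),\qquad D:=d(N,2)=N+\frac n2 .
\]
A pair $(k,q)$, with $k\ge0$ an integer and $q\in[2,\infty]$, is called
\emph{admissible} if $d(k,q)<D$ or $(k,q)=(N,2)$. Since $D>n+1$,
\begin{equation}\label{eq-adm}
(k,2)\text{ with }k\le N,\ \text{ and }\ (0,q),\ (1,q)\text{ with }q\in[2,\infty],
\ \text{ are admissible.}
\end{equation}
The constants $C$, and those implied by $\lesssim$ and $\approx$, depend only on
$n,N,\gamma,\mu,\lambda$ and on the pair $(k,q)$ in question.

\begin{theorem}[Global existence and decay]\label{th-upper}
There is $\varepsilon_0=\varepsilon_0(n,N,\gamma,\mu,\lambda)>0$ such that, if
$\varepsilon:=\|U_0\|_{L^1}+\|U_0\|_{H^N}\le\varepsilon_0$, then \eqref{eq-sym} has a
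unique solution $U\in C([0,\infty);H^N)\cap C^1([0,\infty);H^{N-1})$.
For all $t\ge0$,
\begin{align}
\|\nabla^k(\sigma,v,\bu)(t)\|_{L^q}&\lesssim\varepsilon R(t)^{-d(k,q)}
&&\text{if $(k,q)$ is admissible},\label{eq-upper}\\
\|\nabla^k\bu(t)\|_{L^q}&\lesssim\varepsilon\, b(t)^{-1}R(t)^{-d(k,q)-1}
&&\text{if $(k+1,q)$ is admissible}.\label{eq-upper-u}
\end{align}
\end{theorem}

\begin{theorem}[Optimality]\label{th-lower}
In Theorem \ref{th-upper}, suppose that $M:=\int(\rho_0-1)\,dx\ne0$.
Let $(|\alpha|,q)$ be admissible and $d=d(|\alpha|,q)$.
Then there are $c,t_0>0$, which may depend on the data, such that for $t\ge t_0$,
\begin{equation}\label{eq-lower}
\|\partial_x^\alpha\sigma(t)\|_{L^q}\ge cR^{-d},\qquad
\|\partial_x^\alpha v(t)\|_{L^q}\ge cR^{-d},\qquad
\|\partial_x^\alpha\bu(t)\|_{L^q}\ge c\,b^{-1}R^{-d-1}.
\end{equation}
The bounds \eqref{eq-upper}--\eqref{eq-lower} also hold for the linearized system,
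with $\sigma:=v$ and $M:=\int v_0\,dx$.
\end{theorem}

Since $b^{-1}R^{-1}=\mu^{-1}(1+t)^{-\frac{1-\lambda}{2}}$, the pairs in
\eqref{eq-adm} give the following rates.

\begin{corollary}\label{cor}
If $(v_0,\bu_0)$ or $(\rho_0-1,\bu_0)$ is small enough in $L^1\cap H^N$, then the
solution is global, $\|(\rho-1,v,\bu)(t)\|_{H^N}\lesssim\varepsilon$, and for every
$q\in[2,\infty]$,
\[
\begin{cases}
\|\partial_x^\alpha(\rho-1,v)\|\lesssim
\varepsilon(1+t)^{-\frac{1+\lambda}{4}n-\frac{1+\lambda}{2}|\alpha|},
&|\alpha|\le N,\\[1mm]
\|\partial_x^\alpha\bu\|\lesssim
\varepsilon(1+t)^{-\frac{1+\lambda}{4}n-\frac{1+\lambda}{2}(|\alpha|+1)+\lambda},
&|\alpha|\le N-1,\\[1mm]
\|\partial_x^\alpha(\rho-1,v)\|_{L^q}\lesssim
\varepsilon(1+t)^{-\frac{1+\lambda}{2}(n(1-\frac1q)+|\alpha|)},
&|\alpha|\le1,\\[1mm]
\|\bu\|_{L^q}\lesssim
\varepsilon(1+t)^{-\frac{1+\lambda}{2}n(1-\frac1q)-\frac{1-\lambda}{2}}.
\end{cases}
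\]
All four rates are attained when $M\ne0$, and they coincide with those of the
linearized system.
\end{corollary}

\begin{remark}
Corollary \ref{cor} contains Theorems 1.1 and 1.2 and Corollary 1.1 of \cite{JM}
(numbered as in the arXiv version). Their Theorem 1.1 takes $N=[\frac n2]+3$.
It asserts the $H^N$ bound, the first line for $|\alpha|\le N-2$ and the second for
$|\alpha|\le N-3$, with optimality. It also asserts a bound on
$\|\partial_x^\alpha\bu\|$ for $|\alpha|=N-2$, which is weaker than our second line by
the factor $R$. Their Theorem 1.2 gives the last two lines for
$N\ge[\frac n2]+3+[n(\frac12-\frac1q)]$.
The linear estimates from an arbitrary starting time in \cite[Theorems 1.3, 1.4]{JM}
are neither used nor reproved here.
\end{remark}

\begin{remark}
The tools are classical. Bounding $\hat U$ in $L^\infty$ and cutting frequencies at a
shrinking radius is Schonbek's Fourier splitting \cite{Schonbek}, and
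Lemma \ref{le-split} is a form of Nash's inequality \cite{Nash}. The cross term
between $\bu$ and $\nabla v$ is the compensating term of Shizuta and Kawashima
\cite{SK}. Such terms are combined with time weights in \cite{Herau,CSZua} and with
Nash's inequality in \cite{BDMMS}. A shifted weight $(T+t)^m$ appears in \cite{Pan},
and mass conservation is used for lower bounds in \cite{STW,Pan}.

The simplification comes from the way these tools are combined in Lemma \ref{le-top}.
We do not try to recover all the dissipation of the system, which changes form at
$|\xi|\approx b(t)$. Algebraic decay needs only dissipation of size $1/t$, and the
friction is much larger than that. So we give the cross term a relative weight of size
$1/t$. One functional then serves for all frequencies, and no energy estimate of
intermediate order is needed.
\end{remark}

Section 2 collects the auxiliary facts. Section 3 contains the two energy
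inequalities. In Section 4 we deduce the upper bounds and then the lower bounds.

\section{Preliminary estimates}

We quote two standard results. The first is local existence for symmetric hyperbolic
systems \cite{Kato,Majda}. Since $N>\frac n2+1$, each $U_0\in H^N$ gives a unique
maximal solution $U\in C([0,t_*);H^N)\cap C^1([0,t_*);H^{N-1})$ of \eqref{eq-sym},
and $t_*=\infty$ if $\|U(t)\|_{H^N}$ is bounded on $[0,t_*)$.

The second is the Gagliardo--Nirenberg inequality \cite{Nirenberg},
\[
\|\nabla^jf\|_{L^{qk/j}}\lesssim\|f\|_{L^\infty}^{1-j/k}\|\nabla^kf\|_{L^q}^{j/k},
\qquad 0<j<k,\quad f\in L^\infty\cap W^{k,q},\quad 2\le q\le\infty .
\]
With H\"older's inequality it gives, for any components $f_1,\dots,f_l$ of $f$,
\begin{equation}\label{eq-product}
\|\partial^{\alpha_1}f_1\cdots\partial^{\alpha_l}f_l\|_{L^q}
\lesssim\|f\|_{L^\infty}^{l-1}\|\nabla^kf\|_{L^q},
\qquad k=|\alpha_1|+\dots+|\alpha_l|.
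\end{equation}
In particular, by the Leibniz rule,
\begin{equation}\label{eq-Q}
\|\nabla^kQ\|_{L^q}\lesssim\|U\|_{L^\infty}\|\nabla^{k+1}U\|_{L^q}.
\end{equation}

\begin{lemma}\label{le-split}
Let $(k,q)$ be admissible, $d=d(k,q)$, $f\in H^N$ and $\hat f\in L^\infty$.
Then, with a constant independent of $r>0$,
\[
\|\nabla^kf\|_{L^q}\lesssim r^d\|\hat f\|_{L^\infty}+r^{d-D}\|\nabla^Nf\|.
\]
\end{lemma}
{\it\bfseries Proof.}
The case $(k,q)=(N,2)$ is trivial, so let $d<D$. Define $\ell\in[2,\infty]$ by
$\frac1{q'}=\frac12+\frac1\ell$. By the Hausdorff--Young and H\"older inequalities,
\[
\|\nabla^kf\|_{L^q}\lesssim\big\||\xi|^k\hat f\big\|_{L^{q'}}
\le\big\||\xi|^k\big\|_{L^{q'}(|\xi|\le r)}\|\hat f\|_{L^\infty}
+\big\||\xi|^{k-N}\big\|_{L^\ell(|\xi|>r)}\big\||\xi|^N\hat f\big\| .
\]
The two norms of powers of $|\xi|$ equal $Cr^d$ and $Cr^{d-D}$.
$\hfill\Box$

\medskip
Set $B(t):=\int_0^tb(s)\,ds$ and $\K[f](t):=\int_0^te^{B(s)-B(t)}f(s)\,ds$.
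The second equation of \eqref{eq-sym} then reads
\begin{equation}\label{eq-u}
\bu=e^{-B}\bu_0+\K[Q_2-\nabla v].
\end{equation}
Since $\lambda<1$, the factor $e^{-B(t)}$ decays faster than any power of $t$.

\begin{lemma}\label{le-K}
For each $\beta\ge0$ we have $bR^\beta\K[R^{-\beta}]\to1$ as $t\to\infty$.
In particular, $\K[R^{-\beta}]\lesssim b^{-1}R^{-\beta}$ on $[0,\infty)$.
\end{lemma}
{\it\bfseries Proof.}
The function $h=e^Bb^{-1}R^{-\beta}$ tends to infinity, and
$h'=e^BR^{-\beta}\big(1+O(t^{\lambda-1})\big)$.
Apply l'H\^opital's rule to $h(t)^{-1}\int_0^te^BR^{-\beta}\,ds$.
$\hfill\Box$

\section{Two energy inequalities}

In this section $U$ is the maximal solution with data $U_0\in L^1\cap H^N$.
No smallness is assumed. Note that $Q\in C([0,t_*);L^1)$, and put
\[
A(t):=\|U_0\|_{L^1}+\int_0^t\|Q(s)\|_{L^1}\,ds .
\]

\begin{lemma}[Pointwise energy in frequency]\label{le-low}
For all $t<t_*$ and $\xi\in\mathbb R^n$,
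\[
|\hat U(t,\xi)|^2+2\int_0^tb(s)|\hat\bu(s,\xi)|^2\,ds\le A(t)^2 .
\]
\end{lemma}
{\it\bfseries Proof.}
The Fourier transform of \eqref{eq-sym} is
\[
\partial_t\hat v+i\xi\cdot\hat\bu=\hat Q_1,\qquad
\partial_t\hat\bu+i\xi\hat v+b\hat\bu=\hat Q_2 .
\]
Its data and right-hand sides are continuous, so we may take $\hat U$ continuous in
$\xi$. Let $y(t)$ be the left-hand side of the assertion. The terms with $i\xi$ are
skew-Hermitian, and hence
$y'=2\,\mathrm{Re}\,(\hat Q\cdot\overline{\hat U})\le2A'\sqrt y$.
As $\sqrt{y(0)}\le A(0)$, we get $\sqrt y\le A$.
$\hfill\Box$

\medskip
For the derivatives of highest order, set
\[
Y:=\|\nabla^NU\|,\qquad Z:=\|\nabla^N\bu\|,\qquad W:=\|\nabla^{N-1}v\|,
\]
\[
J:=\langle\nabla^{N-1}\bu,\nabla^{N-1}\nabla v\rangle
=-\langle\nabla^{N-1}(\nabla\cdot\bu),\nabla^{N-1}v\rangle .
\]
By Plancherel's theorem $\|\nabla^{N-1}(\nabla\cdot\bu)\|\le Z$, so $|J|\le ZW$.
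Let $m:=(1+\lambda)D+1$, fix $T\ge1$ with $\mu T^{1-\lambda}\ge2m$, and put
$\tau:=T+t$. Then, for all $t\ge0$,
\begin{equation}\label{eq-tau}
b\tau\ge2m,\qquad\tau^{m-1}\approx R^{2D},\qquad b/\tau\approx R^{-2},\qquad R\le\tau .
\end{equation}

\begin{lemma}[Weighted energy of highest order]\label{le-top}
The function $F:=\tau^mY^2+m\tau^{m-1}J$ satisfies, for almost every $t<t_*$,
\[
F'\lesssim(R^{D-1}W)^2
+\big(\tau\|\nabla U\|_{L^\infty}+\|U\|_{L^\infty}\big)(R^DY)^2 .
\]
\end{lemma}
{\it\bfseries Proof.}
System \eqref{eq-sym} has the form
$\partial_tU+\sum_jS_j(U)\partial_jU+b\,(0,\bu)=0$, where the matrices $S_j(U)$ are
symmetric and affine in $U$. For $|\alpha|=N$, the entries of the commutator
$[\partial^\alpha,S_j(U)]\partial_jU$ are linear combinations of products of two
derivatives of $\nabla U$, of total order $N-1$. By \eqref{eq-product} with
$f=\nabla U$, its $L^2$ norm is at most $C\|\nabla U\|_{L^\infty}Y$.
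The $L^2$ energy identity for the derivatives of order $N$ therefore gives
\begin{equation}\label{eq-Y}
(Y^2)'\le-2bZ^2+C\|\nabla U\|_{L^\infty}Y^2 .
\end{equation}
(As usual, this identity and the absolute continuity of $Y^2$ are justified by
Friedrichs mollifiers, since $S_j(U)$ is Lipschitz in $x$.)

The two expressions for $J$ show that it is $C^1$ in time, with
\[
J'=\langle\nabla^{N-1}\partial_t\bu,\nabla^{N-1}\nabla v\rangle
-\langle\nabla^{N-1}(\nabla\cdot\bu),\nabla^{N-1}\partial_tv\rangle .
\]
Inserting \eqref{eq-sym}, and using \eqref{eq-Q} and $\|\nabla^Nv\|^2=Y^2-Z^2$,
we obtain
\begin{equation}\label{eq-J}
J'\le-Y^2+2Z^2-bJ+C\|U\|_{L^\infty}Y^2 .
\end{equation}

Now differentiate $F$. The term $m\tau^{m-1}Y^2$ produced by the weight cancels the
term $-m\tau^{m-1}Y^2$ coming from \eqref{eq-J}. With
$\mathcal N:=C\tau^{m-1}(\tau\|\nabla U\|_{L^\infty}+\|U\|_{L^\infty})Y^2$, we are left with
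\begin{align*}
F'&\le-2\tau^{m-1}(b\tau-m)Z^2-m\tau^{m-2}(b\tau-m+1)J+\mathcal N\\
&\le-b\tau^mZ^2+mb\tau^{m-1}ZW+\mathcal N\\
&\le\tfrac14m^2\,b\tau^{m-2}W^2+\mathcal N .
\end{align*}
The second line uses $b\tau\ge2m$ and $|J|\le ZW$, and the third completes the square
in $Z$. By \eqref{eq-tau}, $b\tau^{m-2}\approx R^{2D-2}$ and $\tau^{m-1}\approx R^{2D}$.
$\hfill\Box$

\section{Optimal decay rates of the Euler system}

\subsection{Upper bounds}

{\it\bfseries Proof of Theorem \ref{th-upper}.}
We may assume $\varepsilon>0$. For $t_1<t_*$, let
\[
A:=A(t_1),\qquad X:=\sup_{[0,t_1]}R^DY,\qquad V:=\sup_{[0,t_1]}R^{D-1}W,\qquad E:=A+X .
\]

Step I: Interpolation.
Let $L>0$. Lemma \ref{le-low} and Lemma \ref{le-split} with $r=L/R(t)$ give, for
admissible $(k,q)$ and $t\le t_1$,
\begin{equation}\label{eq-interp}
R^d\|\nabla^kU\|_{L^q}\lesssim L^dA+L^{d-D}X,\qquad d=d(k,q).
\end{equation}
The choice $(k,q)=(N-1,2)$ yields
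\begin{equation}\label{eq-V}
V\lesssim L^{D-1}A+L^{-1}X\qquad\text{for every }L>0 .
\end{equation}
The choice $L=1$, together with \eqref{eq-adm}, yields
\begin{equation}\label{eq-nonlin}
\begin{gathered}
\|Q\|_{L^1}\lesssim\|U\|\,\|\nabla U\|\lesssim E^2R^{-n-1},\\
\|\nabla U\|_{L^\infty}\lesssim ER^{-n-1},\qquad\|U\|_{L^\infty}\lesssim E .
\end{gathered}
\end{equation}

Step II: Closing the estimate.
Since $n\ge2$, we have $R^{-n-1}\le(1+t)^{-3/2}$. Hence \eqref{eq-nonlin} and
Lemma \ref{le-top} imply
\[
A\lesssim\varepsilon+E^2,\qquad F'\lesssim V^2+E^3\quad\text{on }[0,t_1].
\]
Moreover $|F(0)|\lesssim\varepsilon^2$, and
$\tau^{m-1}|J|\lesssim R^{2D}YW\le\tau XV$ by \eqref{eq-tau}. Integrating in time,
\[
\tau(R^DY)^2\approx\tau^mY^2=F-m\tau^{m-1}J
\lesssim\varepsilon^2+t\,(V^2+E^3)+\tau XV .
\]
Divide by $\tau$ and take the supremum over $[0,t_1]$. This gives
$X^2\lesssim\varepsilon^2+V^2+E^3+XV$, and so $X\lesssim\varepsilon+V+E^{3/2}$.
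Insert \eqref{eq-V}, with $L$ a constant so large that the term $L^{-1}X$ is absorbed
on the left. Together with the bound for $A$, we arrive at
\[
E\le C_0\big(\varepsilon+E^{3/2}+E^2\big),
\]
where $C_0$ is independent of $t_1$.

The quantity $E$ is continuous in $t_1$. After enlarging $C_0$, it is at most
$C_0\varepsilon$ at $t_1=0$. If $\varepsilon_0$ is small, the last inequality excludes
the value $E=2C_0\varepsilon$. Thus $E<2C_0\varepsilon$ for all $t_1<t_*$.
Now \eqref{eq-interp} with $L=1$ proves \eqref{eq-upper} for $U$.
In particular $\|U\|_{H^N}\lesssim\varepsilon$, so $t_*=\infty$.

Step III: The density and the velocity.
We have $\sigma=G(v)$, where $G(v)=(1+\varpi v)^{1/\varpi}-1$ is smooth near $0$, with
$G(0)=0$ and $G'(0)=1$. Since $\|v\|_{L^\infty}\lesssim\varepsilon_0$, the chain rule
and \eqref{eq-product} give $\|\nabla^k\sigma\|_{L^q}\lesssim\|\nabla^kv\|_{L^q}$.
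This completes \eqref{eq-upper}.

If $(k+1,q)$ is admissible, then so is $(k,q)$, and \eqref{eq-Q} and \eqref{eq-upper} give
\[
\|\nabla^k\bu_0\|_{L^q}\lesssim\varepsilon,\qquad
\|\nabla^k(Q_2-\nabla v)\|_{L^q}\lesssim\varepsilon R^{-d(k,q)-1}.
\]
Hence \eqref{eq-upper-u} follows from \eqref{eq-u} and Lemma \ref{le-K}.
$\hfill\Box$

\subsection{Lower bounds}

We first show that, at frequencies small compared with $1/R(t)$, the transform of the
density stays close to $M$ and the velocity follows Darcy's law
$b\bu=-\nabla v$ to leading order.

\begin{lemma}\label{le-mass}
For the solution of Theorem \ref{th-upper} there is a constant $C_1>0$ such that,
with $R=R(t)$ and uniformly for $|\eta|\le1$ as $t\to\infty$,
\begin{align}
|\hat\sigma(t,\eta/R)-M|+|\hat v(t,\eta/R)-M|&\le C_1\varepsilon|\eta|+o(1),
\label{eq-mass-v}\\
|bR\,\hat\bu(t,\eta/R)+iM\eta|&\le C_1\varepsilon|\eta|^2+o(1).\label{eq-mass-u}
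\end{align}
\end{lemma}
{\it\bfseries Proof.}
Let $\xi=\eta/R(t)$. By the Cauchy--Schwarz inequality, Lemma \ref{le-low} and
$A(t)\lesssim\varepsilon$,
\[
\int_0^t|\hat\bu(s,\xi)|\,ds
\le\Big(\int_0^tb|\hat\bu|^2\,ds\Big)^{1/2}\Big(\int_0^t\frac{ds}{b}\Big)^{1/2}
\lesssim\varepsilon R(t).
\]
Also $\int_0^t\|\sigma\bu\|_{L^1}\,ds\lesssim\varepsilon^2\int_0^tR^{-n}\,ds
\le\varepsilon^2\log(1+t)\lesssim\varepsilon R(t)$.
The continuity equation $\partial_t\sigma+\nabla\cdot(\bu+\sigma\bu)=0$ therefore gives
\[
|\hat\sigma(s,\xi)-\hat\sigma(0,\xi)|\lesssim\varepsilon|\xi|R(t)=\varepsilon|\eta|,
\qquad0\le s\le t .
\]
Since $\sigma(0)\in L^1$ has integral $M$, the quantity
$\omega(t):=\sup_{|\zeta|\le1/R(t)}|\hat\sigma(0,\zeta)-M|$ tends to zero.
Since $|\sigma-v|\lesssim v^2$, we have
$|\hat\sigma-\hat v|\lesssim\|v\|^2\lesssim\varepsilon^2R^{-n}$. Thus, for $0\le s\le t$,
\begin{equation}\label{eq-mass-s}
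|\hat\sigma(s,\xi)-M|+|\hat v(s,\xi)-M|
\lesssim\varepsilon|\eta|+\omega(t)+\varepsilon^2R(s)^{-n}.
\end{equation}
Taking $s=t$ proves \eqref{eq-mass-v}.

Next, the Fourier transform of \eqref{eq-u} at this $\xi$, multiplied by $b(t)R(t)$, is
\[
bR\,\hat\bu=bRe^{-B}\hat\bu_0-iM\eta\,b\K[1]-i\eta\,b\K[\hat v-M]+bR\,\K[\hat Q_2].
\]
The first term on the right is $o(1)$. We apply Lemma \ref{le-K} to the other three.
The second term is $-iM\eta+o(1)$. By \eqref{eq-mass-s}, the third has modulus at most
$C\varepsilon|\eta|^2+o(1)$. By \eqref{eq-nonlin}, the fourth is $O(R^{-n})$.
This proves \eqref{eq-mass-u}.
$\hfill\Box$

\medskip
{\it\bfseries Proof of Theorem \ref{th-lower}.}
Fix $\psi\in C_c^\infty(\mathbb R^n)$ with $\psi\ge0$ and $\int\psi=1$, supported in the set
\[
\{\eta:\ \eta_1,\dots,\eta_n>0,\ \ |\eta|<1,\ \ C_1\varepsilon|\eta|<|M|/4\}.
\]
Let $g(\eta)$ be any one of the functions
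\[
\hat\sigma(t,\eta/R),\qquad\hat v(t,\eta/R),\qquad
i|\eta|^{-2}\eta\cdot bR\,\hat\bu(t,\eta/R).
\]
By Lemma \ref{le-mass}, for large $t$ we have $|g-M|\le|M|/2$ on the support of $\psi$.
Hence $|\int\psi g\,d\eta|\ge|M|/2$.

On the other hand, for $\phi\in C_c^\infty$ and $f\in L^2\cap L^q$,
\[
\Big|\int\phi(\eta)\cdot\hat f(\eta/R)\,d\eta\Big|
=\Big|\int\hat\phi(x/R)\cdot f(x)\,dx\Big|
\le R^{n(1-\frac1q)}\|\hat\phi\|_{L^{q'}}\|f\|_{L^q}.
\]
For $f=\partial_x^\alpha\sigma$ or $f=\partial_x^\alpha v$, take
$\phi=(i\eta)^{-\alpha}\psi$. The left-hand side is then $R^{-|\alpha|}|\int\psi g|$.
For $f=\partial_x^\alpha\bu$, take $\phi=i|\eta|^{-2}(i\eta)^{-\alpha}\psi\,\eta$.
The left-hand side is then $b^{-1}R^{-|\alpha|-1}|\int\psi g|$.
These $\phi$ are smooth and independent of $t$, so \eqref{eq-lower} follows.

For the linearized system, every argument of Sections 3 and 4 applies with $Q=0$,
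$\sigma=v$, constant matrices $S_j$, and the term $\sigma\bu$ omitted.
$\hfill\Box$

\medskip
{\it\bfseries Proof of Corollary \ref{cor}.}
If $\rho_0-1$ is small in $L^1\cap H^N$, then so is $v_0=G^{-1}(\rho_0-1)$, by the
pointwise bound $|v_0|\lesssim|\rho_0-1|$, the chain rule and \eqref{eq-product}.
Now apply Theorems \ref{th-upper} and \ref{th-lower} to the pairs in \eqref{eq-adm}.
$\hfill\Box$

\end{document}
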